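\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\hPsi}{\widehat{\Psi}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
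\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A Short Proof of the Multi-Point Functional\\ Central Limit Theorem for Wigner Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $W$ be an $N\times N$ complex Hermitian Wigner matrix, let $A_1,\dots,A_k$ be bounded deterministic matrices, and let $f_1,\dots,f_k$ be test functions on macroscopic or mesoscopic scales. Reker showed that $\Tr(f_1(W)A_1\dots f_k(W)A_k)$ has Gaussian fluctuations and identified their covariance. We give a short proof of this theorem that takes only the local law for a single resolvent from random matrix theory. It uses one cumulant expansion and needs no multi-resolvent local law, no expansion of the mean, and no count of traceless matrices. It also gives more: $H^2$ regularity suffices for every $k$, and the error is $N^{\eps}(N\sigma)^{-1/2}$, where $\sigma$ is the smallest scale of the test functions.
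\end{abstract}

\section{Introduction}

For an $N\times N$ Wigner matrix $W$ and a regular function $f$, the trace $\Tr f(W)$ has fluctuations of order one, although it is a sum of $N$ terms. These fluctuations are asymptotically Gaussian~\cite{KKP,BaiYao,LytovaPastur}. He and Knowles~\cite{HeKnowles} proved the same for functions $f(x)=g(N^\gamma(x-E))$ with $0<\gamma<1$, which only see a mesoscopic window around a bulk energy $E$. Inserting a deterministic matrix $A$ makes the statistic depend on the eigenvectors as well. The central limit theorem (CLT) for $\Tr f(W)A$ is due to Lytova~\cite{Lytova} on the macroscopic scale and to Cipolloni, Erd\H{o}s, and Schr\"oder~\cite{CES-CLT} on mesoscopic scales.

\medskip
This paper concerns the alternating products
\begin{equation}\label{eq-stat}
\Tr\big(f_1(W)A_1\dots f_k(W)A_k\big).
\end{equation}
For polynomials $f_j$, their fluctuations are a topic of second-order free probability~\cite{MS,MMPS}. For Sobolev functions with individual scales $N^{-\gamma_j}$, the CLT is the main result of Reker~\cite[Thm.~2.7]{Reker}.\footnote{Numbered references to~\cite{Reker} follow the arXiv version of July 2023.} More recent work treats smooth multi-trace statistics of Gaussian and Haar ensembles~\cite{CollinsNagatsu} and higher cumulants of the trace of one resolvent~\cite{ErdosKolupaiev}. We know of no second proof of Reker's theorem.

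\medskip
The proof in~\cite{Reker} starts from the optimal averaged and isotropic multi-resolvent local laws~\cite{CES-LL}, which track the effect of each traceless matrix. It then runs three inductions, each with its own cumulant expansion: one for the $1/N$ correction to the mean, one for the covariance, and one for higher moments. The size of the covariance is bounded using the combinatorial formulas of~\cite{Reker2}. We replace these steps by three observations about products $G(z_1)A_1\dots G(z_k)A_k$ of resolvents and deterministic matrices.
\begin{itemize}
\item[(1)] It is enough to measure such a product by its trivial norm bound $\prod_j\|A_j\|/|\Im z_j|$. Each factor $1/|\Im z_j|$ integrates to a constant against the Helffer--Sj\"ostrand kernel of $f_j$, whatever the scale of $f_j$. So there is no need to gain anything from traceless matrices.
\item[(2)] We always expand the resolvent that is closest to the real axis. This gains a factor $(\min_j|\Im z_j|)^{1/2}$, after which elementary norm bounds control the non-Gaussian error terms. The same expansion gives first the concentration of the trace and then Wick's rule.
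\item[(3)] The fourth cumulant term involves diagonal entries of the product. Their concentration follows from that of the trace by testing against a diagonal matrix of random signs. Hence no isotropic law for products is needed.
\end{itemize}

The frame of the argument is not new. Deriving Wick's rule from a loop equation and a cumulant expansion follows~\cite{KKP,HeKnowles,CES-CLT,Reker}, and the recursion for the covariance is Reker's. We also use recursive moment estimates as in~\cite{LeeSchnelli,CES-LL}, the ``meta argument'' of~\cite{CES-LL,Reker}, and the logarithmic bound for triangular truncation~\cite{KP}. That local laws improve when the $|\Im z_j|$ differ in size was noted for $A_j=\Id$ in~\cite[Rem.~3.5]{CES-therm}.

\medskip
The rest of this section fixes notation and states the results we use. Section~\ref{sect-main} contains the functional CLT (Theorem~\ref{thm-main}) and compares it with~\cite{Reker}. Section~\ref{sect-res} defines the covariance and states the version for resolvents (Theorem~\ref{thm-res}). All proofs are in Section~\ref{sect-proofs}.

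\subsection{Notation and Conventions}

For $N\times N$ matrices we write $\langle A\rangle=N^{-1}\Tr A$, $\|A\|$ for the operator norm, and $\|A\|_{\HS}^2=\Tr A^*A$. The entrywise product is $A\odot B$, so that $\langle A\odot B\rangle=N^{-1}\sum_xA_{xx}B_{xx}$. The $L^q$ norm of a random variable is $\|X\|_q$. The model is that of~\cite{Reker}.

\begin{assumption}\label{as-W}
The matrix $W$ is Hermitian, and the entries $(W_{xy})_{x\le y}$ are independent. The law of $\sqrt NW_{xx}$ is that of a real variable $\chi_d$, and the law of $\sqrt NW_{xy}$ for $x<y$ is that of a complex variable $\chi_{od}$. Both are centered with finite moments of all orders, and $\E\chi_d^2=\E|\chi_{od}|^2=1$, $\E\chi_{od}^2=0$. We put $\kappa_4=\E|\chi_{od}|^4-2$.
\end{assumption}

For $z\in\C\setminus\R$, let $G(z)=(W-z)^{-1}$ and $m(z)=\int\rho_{sc}(x)(x-z)^{-1}\dx x$, where $\rho_{sc}$ is the semicircle density on $[-2,2]$. With $d(z):=|z^2-4|$, we have
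\begin{equation}\label{eq-m}
z+m=-\frac1m,\qquad |m|<1,\qquad |1-m^2|=|m|\sqrt{d(z)},\qquad d(z)\geq2|\Im z|.
\end{equation}
We call $z$ \emph{admissible} if $|z|\le K$ and $|\Im z|\ge N^{-1+\zeta}$. Here $K,\zeta>0$ are arbitrary but fixed, and every statement is meant for all their values.

For a complex random variable $X$ and a deterministic $Y>0$, we write $X\prec Y$ or $X=\cO_\prec(Y)$ if
\[
\|X\|_q\le C_{q,\eps}N^\eps Y\qquad\text{for all }q<\infty,\ \eps>0.
\]
The constant may depend on $K$, $\zeta$, the entry distributions, and the number of factors in the products involved. It is uniform in the spectral parameters, deterministic matrices, and indices. When $|X|/Y$ is polynomially bounded in $N$, this is the usual stochastic domination. The relation is preserved under products, integrals, and maxima of polynomially many terms.

\medskip
A \emph{chain} of length $k\geq1$ is a formal product
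\[
T=G_1A_1\dots G_kA_k,\qquad G_j=G(z_j),
\]
with deterministic $A_j\in\C^{N\times N}$. We use the same letter for its value. We set $m_j=m(z_j)$, $\eta_j=|\Im z_j|$, and $\eta(T)=\min_j\eta_j$, and call $T$ admissible if all $z_j$ are. A \emph{single resolvent} is a chain with $k=1$ and $A_1=\Id$. The two weights
\[
\Psi(T):=\prod_{j=1}^k\frac{\|A_j\|}{\eta_j},\qquad \hPsi(T):=\sqrt{\eta_1\eta_k}\,\Psi(T)
\]
will bound the fluctuation of $\Tr T$ and the entries of $T$, respectively. Cutting $T$ at $G_j$ produces the chains
\[
L_j=L_j(T):=G_1A_1\dots A_{j-1}G_j,\qquad R_j=R_j(T):=G_jA_j\dots G_kA_k,\qquad T^{(j)}:=R_jL_j.
\]
If $\partial_{xy}$ is the (Wirtinger) derivative with respect to $W_{xy}$, then
\begin{equation}\label{eq-der}
\partial_{xy}T_{uv}=-\sum_{j=1}^k(L_j)_{ux}(R_j)_{yv},\qquad \partial_{xy}\Tr T=-\sum_{j=1}^k(T^{(j)})_{yx}.
\end{equation}
The weights behave well under cutting:
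\begin{equation}\label{eq-cut}
\Psi(L_j)\Psi(R_j)=\frac{\Psi(T)}{\eta_j},\qquad \hPsi(L_j)\hPsi(R_j)=\hPsi(T),\qquad \hPsi(T^{(j)})=\Psi(T).
\end{equation}
Functions of chains are extended linearly to formal linear combinations of chains.

\subsection{Preliminaries: The Local Law and the Free Model}

The following theorem is the only result on random matrices that we use.

\begin{theorem}[Local semicircle law, \cite{EYY,EKYY,KY,BEKYY}; see {\cite[Thm.~2.3]{CES-LL}}]\label{thm-LL}
Under Assumption~\ref{as-W}, for admissible $z$ and deterministic unit vectors $\bu,\bv$,
\[
\langle G(z)\rangle-m(z)\prec\frac1{N|\Im z|},\qquad \langle\bu,G(z)\bv\rangle\prec1.
\]
\end{theorem}

To center a chain, we replace $W$ by a semicircular element. Let $(\mathcal A,\tau)$ be a tracial von Neumann algebra that contains $\C^{N\times N}$ and a standard semicircular element $s$ free from it. Let $\Pi$ be the trace-preserving conditional expectation onto $\C^{N\times N}$. Writing $T(s)$ for the chain $T$ evaluated at $s$, we set
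\[
M[T]:=\Pi(T(s)),\qquad \m[T]:=\tau(T(s))=\langle M[T]\rangle.
\]
We need two standard consequences of freeness~\cite[Ch.~2]{MS}. First, $M[T]$ is given by the usual sum over non-crossing partitions. It therefore equals the matrix $M_{[k]}A_k$ of~\cite{CES-therm,CES-LL,Reker}, and replacing every $A_j$ by $A_j\otimes\Id_J$ turns it into $M[T]\otimes\Id_J$. Second, for matrices $B_0,\dots,B_r$,
\[
\tau(sB_0sB_1\dots sB_r)=\sum_{i=1}^r\tau(B_0s\dots sB_{i-1})\,\tau(B_is\dots sB_r).
\]
Summing geometric series for large $|z_j|$ and continuing analytically gives
\begin{equation}\label{eq-SD}
\tau(sT(s))+\sum_{j=1}^k\m[L_j]\,\m[R_j]=0.
\end{equation}

\section{Main Results}\label{sect-main}

\begin{assumption}\label{as-f}
The matrices $A_j$ satisfy $\|A_j\|\lesssim1$, and
\[
f_j(x)=g_j(N^{\gamma_j}(x-E_j)).
\]
Here $g_j\in H^2(\R)$ is real-valued with compact support, $\gamma_j\in[0,1)$, and $E_j\in[-2,2]$, all independent of $N$. If $\gamma_j>0$, we require $|E_j|<2$.
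\end{assumption}

For a multi-index $\alpha=((f_1,A_1),\dots,(f_k,A_k))$ of this kind, put
\[
Y_\alpha:=\langle f_1(W)A_1\dots f_k(W)A_k\rangle-\E\langle f_1(W)A_1\dots f_k(W)A_k\rangle.
\]
Then $\overline{Y_\alpha}=Y_{\alpha^*}$ for $\alpha^*:=((f_k,A_{k-1}^*),\dots,(f_2,A_1^*),(f_1,A_k^*))$.

\subsection{Statement of the Multi-Point Functional CLT}

An \emph{almost analytic extension} of a compactly supported $f\in H^p(\R)$, $p\geq2$, is a function
\[
f_\C(x+\ri\eta)=\chi(\eta)\sum_{r=0}^{p-1}\frac{(\ri\eta)^r}{r!}f^{(r)}(x),
\]
where $\chi$ is smooth, supported in $[-10,10]$, and equal to one near zero. The cutoff $\chi$ may depend on $N$. The Helffer--Sj\"ostrand formula~\cite{Davies} states that
\begin{equation}\label{eq-HS}
f(\lambda)=\frac1\pi\int_\C\frac{\partial_{\bar z}f_\C(z)}{\lambda-z}\,\dx^2z.
\end{equation}
For $\alpha$ as above and $\beta=((f_j,A_j))_{j=k+1}^{k+\ell}$, define
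\begin{equation}\label{eq-cov}
\cC(\alpha,\beta):=\int_{\C^{k+\ell}}\m[G_1A_1\dots G_kA_k\,|\,G_{k+1}A_{k+1}\dots G_{k+\ell}A_{k+\ell}]\prod_{j=1}^{k+\ell}\frac{\partial_{\bar z}(f_j)_\C(z_j)\,\dx^2z_j}{\pi},
\end{equation}
where $\m[\cdot|\cdot]$ is Reker's covariance function, recalled in Definition~\ref{def-cov}.\footnote{This is the covariance in~\cite[Thm.~2.7]{Reker}. The imaginary parts are printed there as ranging over $[0,10]$. As in~\eqref{eq-HS}, both half-planes have to be included.}

\begin{theorem}[Multi-point functional CLT]\label{thm-main}
Let Assumptions~\ref{as-W} and~\ref{as-f} hold. The integral~\eqref{eq-cov} converges absolutely and does not depend on the choice of the extensions. There is a centered complex Gaussian process $\xi$, depending on $N$, with
\[
\overline{\xi(\alpha)}=\xi(\alpha^*),\qquad \E[\xi(\alpha)\xi(\beta)]=\cC(\alpha,\beta).
\]
For any multi-indices $\alpha_1,\dots,\alpha_n$ and any $\eps>0$,
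\begin{equation}\label{eq-main}
\E\prod_{i=1}^nNY_{\alpha_i}=\E\prod_{i=1}^n\xi(\alpha_i)+\cO\Big(\frac{N^\eps}{\sqrt{N^{1-\gamma}}}\Big),
\end{equation}
where $\gamma$ is the largest exponent $\gamma_j$ that occurs. The implicit constant depends on $n$, $\eps$, the lengths of the multi-indices, and the $N$-independent data in the two assumptions.
\end{theorem}

\subsection{Discussion of the Result}

Theorem~\ref{thm-main} contains~\cite[Thm.~2.7]{Reker}. That theorem assumes $g_j\in H^p$ with $p=k-\lfloor a/2\rfloor+1\ge2$, where $a$ is the number of traceless $A_j$. It asserts that for every polynomial $\psi$,
\begin{equation}\label{eq-Reker}
\E\psi(NY_\alpha)=\E\psi(\xi(\alpha))+\cO\Big(\frac{N^\eps\max_j\|f_j\|_{H^p}}{\sqrt N}\Big).
\end{equation}
We may assume that no $g_j$ vanishes identically. Since $\|f_j'\|_{L^2}=N^{\gamma_j/2}\|g_j'\|_{L^2}$, we have $N^{\gamma/2}\lesssim\max_j\|f_j\|_{H^1}$. Thus~\eqref{eq-main} with $\alpha_i\in\{\alpha,\alpha^*\}$ gives~\eqref{eq-Reker}, even with $H^1$ in place of $H^p$. The error in~\eqref{eq-Reker} tends to zero only for $\gamma<1/(2p-1)$, while the error in~\eqref{eq-main} does so for all $\gamma<1$.

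\begin{remark}
We do not reprove the other results of~\cite{Reker}. These include the expansion of the mean, the closed formulas for $\cC$, and the gain from traceless matrices in the auxiliary CLT for resolvents~\cite[Thm.~3.6]{Reker}. None of them is needed for~\eqref{eq-main} or~\eqref{eq-Reker}.
\end{remark}

\section{Central Limit Theorem for Resolvents}\label{sect-res}

For a chain $T$, we use two centerings of the unnormalized trace,
\[
Z[T]:=\Tr T-N\m[T],\qquad X[T]:=\Tr T-\E\Tr T=Z[T]-\E Z[T].
\]

\subsection{Concentration of Resolvent Chains}

\begin{proposition}\label{prop-conc}
Every admissible chain $T$ satisfies
\begin{equation}\label{eq-conc}
Z[T]\prec\Psi(T),\qquad \sum_{x=1}^N\big|(T-M[T])_{xx}\big|^2\prec\Psi(T)^2.
\end{equation}
In particular, $X[T]\prec\Psi(T)$.
\end{proposition}

\subsection{Statement of the Resolvent Central Limit Theorem}

For a chain $T$ of length $k$, define the formal linear combination
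\begin{equation}\label{eq-R}
\cR T:=R_2A_1+\sum_{j=1}^k\m[R_j]\,L_j+\sum_{j=2}^k\m[L_j]\,R_j,
\end{equation}
where the first term is omitted if $k=1$. For a second chain $S$ of length $\ell$, let
\begin{equation}\label{eq-Gamma}
\Gamma(T,S):=\sum_{i=1}^\ell\Big(\langle TS^{(i)}\rangle+\kappa_4\sum_{j=1}^k\sum_{j'=1}^{\ell+1}\big\langle L_j(T)\odot L_{j'}(S^{(i)})\big\rangle\big\langle R_j(T)\odot R_{j'}(S^{(i)})\big\rangle\Big).
\end{equation}
Let $\fs(T,S)$ be the deterministic number obtained from~\eqref{eq-Gamma} by replacing $TS^{(i)}$ and each of the four chains in the last term by its image under $M[\cdot]$.

\begin{definition}\label{def-cov}
The function $\m[\cdot|\cdot]$ on pairs of chains is the solution of
\begin{equation}\label{eq-rec}
\m[T|S]=m_1\big(\m[\cR T|S]+\fs(T,S)\big).
\end{equation}
\end{definition}

This determines $\m[T|S]$ by induction on $k$. Indeed, the only chain of length $k$ in~\eqref{eq-R} is $L_k$, with coefficient $m_k\langle A_k\rangle$. Write $\cR T=\cR'T+m_k\langle A_k\rangle L_k$. Since $|m_1m_k|<1$, equation~\eqref{eq-rec} with $L_k$ in place of $T$ can be solved for $\m[L_k|S]$. Substituting the result shows that~\eqref{eq-rec} is equivalent to
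\begin{equation}\label{eq-rec2}
\m[T|S]=m_1\Big(\m[\cR'T|S]+\fs(T,S)+\frac{m_1m_k\langle A_k\rangle}{1-m_1m_k}\big(\m[\cR'L_k|S]+\fs(L_k,S)\big)\Big).
\end{equation}
This is, term by term, the recursion of~\cite[Def.~3.4]{Reker}. The two parts of~\eqref{eq-Gamma} give the source terms called $\fs_{GUE}$ and $\fs_\kappa$ there.

\medskip
We call a function $\Lambda$ of chains, with deterministic or random values, \emph{tracial} if it has three properties of $T\mapsto\Tr T$. It is holomorphic in each $z_j$. It is invariant under cyclic rotation of the factors $G_jA_j$. And for $k\geq2$, $z_1\neq z_k$, it obeys the resolvent identity
\begin{equation}\label{eq-resid}
\Lambda(L_k)=\frac{h(z_k)-h(z_1)}{z_k-z_1},\qquad h(z):=\Lambda(G(z)A_1G_2A_2\dots G_{k-1}A_{k-1}).
\end{equation}
The functions $Z$ and $X$ are tracial. In the next two statements, $\eta_*$ and $d_*$ are the minima of $|\Im z|$ and $d(z)$ over the spectral parameters of all chains involved.

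\begin{lemma}\label{lem-cov}
The function $\m[\cdot|\cdot]$ is symmetric and tracial in each argument. For all non-real spectral parameters with $|z_j|\le K$ and all $\eps>0$,
\begin{equation}\label{eq-covbound}
|\m[T|S]|\le C_\eps(N/\eta_*)^\eps\,\Psi(T)\Psi(S).
\end{equation}
\end{lemma}

\begin{theorem}[CLT for resolvents]\label{thm-res}
For admissible chains $S_1,\dots,S_n$,
\[
\E\prod_{i=1}^nX[S_i]=\sum_{P}\prod_{\{i,j\}\in P}\m[S_i|S_j]+\cO_\prec\Big(\frac{\Psi(S_1)\cdots\Psi(S_n)}{\sqrt{N\eta_*d_*}}\Big),
\]
where $P$ runs over the pairings of $\{1,\dots,n\}$.
\end{theorem}

\section{Proofs}\label{sect-proofs}

All estimates for chains are homogeneous in each $A_j$, so we may normalize $\Psi=1$ when convenient. Admissibility gives $1/N\le\eta_j\lesssim1$, and hence $\hPsi(T)\lesssim\sqrt{\eta_1}\,\Psi(T)$.

\subsection{Size of Resolvent Chains}

\begin{lemma}\label{lem-size}
Let $T,S$ be admissible and $\eta_*\le\eta(T)$. Then, for all $x,y$, and $j$,
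\begin{gather}
T_{xy}\prec\hPsi(T),\qquad \|T\|_{\HS}\prec\sqrt{N/\eta_*}\,\hPsi(T),\qquad \|T\|\le\hPsi(T)/\eta_*,\label{eq-size1}\\
\|M[T]\|\le\hPsi(T),\qquad \m[T]\prec\eta_j\Psi(T),\qquad \Gamma(T,S)\prec\Psi(T)\Psi(S).\label{eq-size2}
\end{gather}
\end{lemma}

\begin{proof}
The identity $G^*G=GG^*=\Im G/\Im z$ and Theorem~\ref{thm-LL} show that $\|G_j\bv\|^2$, $\|G_j^*\bv\|^2$, and $\langle G_j^*G_j\rangle$ are $\cO_\prec(1/\eta_j)$ for deterministic unit vectors $\bv$. For $k\geq2$,
\[
|T_{xy}|\le\|G_1^*\be_x\|\,\|A_1G_2\dots A_{k-1}\|\,\|G_kA_k\be_y\|\prec\hPsi(T),
\]
and for $k=1$ this bound is part of Theorem~\ref{thm-LL}. The other two bounds in~\eqref{eq-size1} follow from $\|T\|_{\HS}\le\|G_1\|_{\HS}\,\eta_1\Psi(T)$ and $\|T\|\le\Psi(T)$.

The same argument bounds $M[T]$. For $k\ge2$ we use $\|\Pi(abc)\|\le\|\Pi(aa^*)\|^{1/2}\|b\|\,\|\Pi(c^*c)\|^{1/2}$ and $\Pi(|s-z_j|^{-2})=(\Im m_j/\Im z_j)\Id$. For $k=1$ we have $M[T]=m_1A_1$. Next,
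\[
|\m[T]|\le\tau(|s-z_j|^{-1})\,\eta_j\Psi(T)\lesssim\log(2N)\,\eta_j\Psi(T).
\]
Finally, write $S^{(i)}=GBG$, where $G=G(z)$ is the $i$-th resolvent of $S$ and $\|B\|\le|\Im z|\Psi(S)$. Then $|\langle TS^{(i)}\rangle|\le\|T\|\,\|B\|\langle G^*G\rangle\prec\Psi(T)\Psi(S)$. The $\kappa_4$ terms in~\eqref{eq-Gamma} are $\cO_\prec(\hPsi(T)\Psi(S))$ by~\eqref{eq-cut} and~\eqref{eq-size1}.
\end{proof}

\subsection{The Loop Equation}

Set
\[
U[T]:=\Tr WT+\sum_{j=1}^k\langle L_j\rangle\Tr R_j,\qquad Q[T]:=\frac1N\sum_{j=1}^kZ[L_j]\,Z[R_j].
\]
The first quantity is the trace of the renormalized product $\underline{WT}$ of~\cite{CES-CLT,CES-LL}. Subtract $N$ times~\eqref{eq-SD} from $U[T]$ and use $WG_1=\Id+z_1G_1$, together with the same identity for $s$. Since $\m[L_1]=m_1$ and $R_1=T$, we get $U[T]=(z_1+m_1)Z[T]+Z[\cR T]+Q[T]$. By~\eqref{eq-m}, this is
\begin{equation}\label{eq-loop}
Z[T]=m_1\big(Z[\cR T]-U[T]+Q[T]\big).
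\end{equation}
The next two lemmas deal with $\cR T$ and $U[T]$. Each will be used once for Proposition~\ref{prop-conc} and once for Theorem~\ref{thm-res}.

\begin{lemma}[Reduction to shorter chains]\label{lem-red}
Let $\Lambda$ be tracial, $b\in\{0,\frac12\}$, and $\theta>0$. Let $T$ be an admissible chain of length $k$ with $\eta_1=\eta(T)$, and put $\cD=\bigcup_j\{z:|z-z_j|\le\eta_j/2\}$. Suppose that
\[
\Lambda(T')\prec\theta\,\eta(T')^b\,\Psi(T')
\]
uniformly over single resolvents and chains $T'$ of length less than $k$ with spectral parameters in $\cD$. Then
\[
\Lambda(L_j)\prec\theta\eta_1^b\Psi(L_j)\quad(1\le j\le k),\qquad \Lambda(\cR T)\prec\theta\eta_1^b\Psi(T).
\]
\end{lemma}

\begin{proof}
The hypothesis covers $L_j$ unless $j=k\geq2$. In that case we use~\eqref{eq-resid}. On $\cD$ we have $|\Im z|\geq\eta_1/2$, so
\[
h(z)\prec\theta|\Im z|^{b-1}\eta_1\eta_k\Psi(L_k)\lesssim\theta\eta_1^b\,\eta_k\Psi(L_k).
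\]
Taking the divided difference costs a factor $\cO(1/\eta_k)$. This is clear if $|z_k-z_1|\geq\eta_k/4$. Otherwise it follows from Cauchy's formula on the circle $|z-z_k|=\eta_k/2$, which also covers $z_1=z_k$.

For the terms of~\eqref{eq-R}, we use $\m[R_j]\prec\eta_j\Psi(R_j)$, $\m[L_j]\prec\eta_1\Psi(L_j)$, and~\eqref{eq-cut}. They give
\[
\Lambda(R_2A_1)\prec\theta\eta_1\Psi(T),\qquad \m[R_j]\Lambda(L_j)\prec\theta\eta_1^b\Psi(T),\qquad \m[L_j]\Lambda(R_j)\prec\theta\,\frac{\eta_1}{\eta_j}\,\eta_j^b\,\Psi(T),
\]
the last one for $j\geq2$. Since $\eta_1\le\eta_j$ and $\eta_1\lesssim1$, all three are $\cO_\prec(\theta\eta_1^b\Psi(T))$.
\end{proof}

Passing from $z_j$ to a point of its disk in $\cD$ changes $|z|$, $|\Im z|$, and $d(z)$ by bounded factors only. The lemma can therefore be used in an induction on $k$, at the price of changing constants.

\begin{lemma}[Cumulant expansion]\label{lem-exp}
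Let $T,S_1,\dots,S_n$, $n\geq0$, be admissible chains with $\Psi(S_l)=1$ and with $|\Im z|\geq\eta_*$ for all their spectral parameters. For constants $c_l\in\C$, put
\[
V_l=\Tr S_l-c_l,\qquad \Phi=\prod_{l}V_l,\qquad \Phi_l=\prod_{i\neq l}V_i,\qquad v=1+\sum_l\|V_l\|_{n+1}.
\]
Then
\begin{equation}\label{eq-exp}
\E\big[U[T]\Phi\big]=\E\big[\Gamma_0(T)\Phi\big]-\sum_{l=1}^n\E\big[\Gamma(T,S_l)\Phi_l\big]+\cO_\prec\Big(\frac{\hPsi(T)\,v^n}{\sqrt N\eta_*}\Big).
\end{equation}
Here $\Gamma_0(T)$ does not depend on $\Phi$. It is a linear combination, with $\cO(1)$ terms and bounded coefficients, of products $\langle C_0\odot C_1\rangle\langle C_2\odot C_3\rangle$ for subchains $C_i$ of $T$ with $\prod_i\hPsi(C_i)=\hPsi(T)$.
\end{lemma}

\begin{proof}
Normalize $\hPsi(T)=1$ and write $\E[\Tr(WT)\Phi]=\sum_{x,y}\E[W_{xy}H]$ with $H=T_{yx}\Phi$. Let $W^t$ be the matrix $W$ with the entries $W_{xy}$ and $W_{yx}$ multiplied by $t\in[0,1]$. The cumulant expansion reads
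\begin{equation}\label{eq-cum}
\begin{split}
\E[W_{xy}H]&=\sum_{r=1}^3\frac1{r!}\sum_{\nu\in\{xy,yx\}^r}\kappa(xy,\nu)\,\E\,\partial_\nu H\\
&\quad+\cO\Big(\E\Big[(|W_{xy}|+N^{-1/2})^5\sup_{t,\,|\nu|=4}|\partial_\nu H(W^t)|\Big]\Big),
\end{split}
\end{equation}
where $\kappa(xy,\nu)=\cO(N^{-(r+1)/2})$ is the joint cumulant of $W_{xy},W_{\nu_1},\dots,W_{\nu_r}$. To see this, condition on the other entries. The formula is exact for cubic polynomials in $W_{xy},W_{yx}$, and the error term bounds the contribution of the Taylor remainder at zero.

By~\eqref{eq-der} and~\eqref{eq-cut}, an $r$-th derivative of $H$ is a sum of $\cO(1)$ terms
\begin{equation}\label{eq-mono}
\pm(C_0)_{a_0b_0}\cdots(C_r)_{a_rb_r}\times(\text{a product of some of the }V_l),\qquad \prod_i\hPsi(C_i)=1.
\end{equation}
The chains $C_i$ do not depend on $x,y$, and we may rescale them so that each has $\hPsi(C_i)=1$. Each of $x$ and $y$ occurs $r+1$ times among the indices. Hence the number of off-diagonal entries has the parity of $r+1$, and there are as many $xx$ entries as $yy$ entries. By H\"older's inequality, the undifferentiated $V_l$ cost at most $v^n$ in every expectation below, and we leave them out of the bounds.

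\medskip
\underline{The remainder.} Fix unit vectors $\bu,\bv$. Let $g$ and $g_t$ be the largest values of $|\langle\bu',(W-z)^{-1}\bv'\rangle|$ and $|\langle\bu',(W^t-z)^{-1}\bv'\rangle|$ over $\bu',\bv'\in\{\bu,\bv,\be_x,\be_y\}$. The resolvent identity gives $g_t\le g+2|W_{xy}|\,g\,g_t$. Since $|W_{xy}|g\prec N^{-1/2}$, we have $\sup_tg_t\le2g$ outside an event of probability $\cO(N^{-D})$ for every $D$. As $g_t\le N$ always, $\sup_tg_t\prec1$. The entry bound in~\eqref{eq-size1} thus holds for $W^t$, with a supremum over $t$. By~\eqref{eq-der}, also $\sup_t|V_l(W^t)-V_l|\prec1$. The remainders therefore sum to $\cO_\prec(N^2N^{-5/2})$. Similarly, the terms with $r\geq2$ and $x=y$ sum to $\cO_\prec(N\cdot N^{-3/2})$.

\medskip
\underline{The term $r=1$.} It equals $N^{-1}\sum_{x,y}\E\,\partial_{yx}(T_{yx}\Phi)$. The derivative of $T_{yx}$ gives $-\E[\sum_j\langle L_j\rangle\Tr R_j\,\Phi]$, which cancels the second part of $U[T]$. The derivative of $V_l$ gives $-\E[\sum_i\langle TS_l^{(i)}\rangle\Phi_l]$, which is the first part of the $\Gamma$ term.

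\medskip
\underline{The term $r=2$.} There are one or three off-diagonal entries in~\eqref{eq-mono}. If there are at least two, then~\eqref{eq-size1} and the Cauchy--Schwarz inequality bound the sum over $x,y$ by $\cO_\prec(N/\eta_*)$.

Otherwise the product is $a_xC_{xy}b_y$, where $C$ is a chain or its transpose and $a_x,b_y\prec1$. The cumulant is constant on $\{x<y\}$ and on $\{x>y\}$. On the first set,
\[
\Big|\sum_{x<y}a_xC_{xy}b_y\Big|\le\lceil\log_2N\rceil\,\|C\|\,\|a\|\,\|b\|\prec\frac N{\eta_*},
\]
where $\|a\|,\|b\|$ are Euclidean norms. For the first inequality, sort the pairs by the leading binary digit in which $x-1$ and $y-1$ differ. Each class is a union of rectangles with disjoint rows and disjoint columns, so it contributes at most $\|C\|\,\|a\|\,\|b\|$. The set $\{x>y\}$ is treated in the same way. With the factor $N^{-3/2}$ from the cumulant, the whole term is $\cO_\prec(1/(\sqrt N\eta_*))$.

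\medskip
\underline{The term $r=3$.} Terms with at least two off-diagonal entries sum to $\cO_\prec(N^{-2}\cdot N/\eta_*)$, as before. In the others, all entries are diagonal. Each $\partial_{xy}$ creates a row index $y$, and each $\partial_{yx}$ creates a column index $y$. So $T_{yx}$ must receive one more $\partial_{yx}$ than $\partial_{xy}$, and each $V_l$ must receive equally many of both. Thus $\nu$ is one of the three orderings of $(xy,yx,yx)$, and $\kappa(xy,\nu)=\kappa_4/N^2$. We may put back $x=y$ at a cost $\cO_\prec(1/N)$.

If all three derivatives act on $T_{yx}$, the sum over $x,y$ has the form described in the lemma, and it defines $\Gamma_0(T)$. Otherwise one $\partial_{yx}$ acts on $T_{yx}$ and the other two derivatives act on a single $V_l$. This has combinatorial weight $\frac1{3!}\cdot3\cdot2=1$ and contributes
\[
\frac{\kappa_4}{N^2}\sum_{x,y}\E\big[(\partial_{yx}T_{yx})(\partial_{yx}\partial_{xy}\Tr S_l)\,\Phi_l\big].
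\]
By~\eqref{eq-der}, the two derivatives equal $-\sum_jL_j(T)_{yy}R_j(T)_{xx}$ and $\sum_{i,j'}L_{j'}(S_l^{(i)})_{yy}R_{j'}(S_l^{(i)})_{xx}$. This is the $\kappa_4$ part of $-\E[\Gamma(T,S_l)\Phi_l]$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-conc} (Concentration)}

For single resolvents, $Z[T]\prec\Psi(T)$ is Theorem~\ref{thm-LL}. Let $T$ have length $k\geq1$ and assume the bound for all shorter chains. Rotate $T$ so that $\eta_1=\eta(T)$, and normalize $\Psi(T)=1$. Lemma~\ref{lem-red} with $\Lambda=Z$, $b=0$, and $\theta=1$ gives $Z[\cR T]\prec1$ and $Z[L_j]\prec\Psi(L_j)$. The terms of $Q[T]$ with $j\geq2$ are then $\cO_\prec(1/(N\eta_j))$. Writing $Z=Z[T]$, the loop equation~\eqref{eq-loop} becomes
\[
Z=-m_1U[T]+m_1(\langle G_1\rangle-m_1)Z+\cO_\prec(1).
\]
Fix $q\in\N$, multiply by $\Phi=Z^{q-1}\overline Z^{\,q}$, and take expectations. Up to a constant, $\overline Z$ is the trace of a chain with the same $\eta_j$ and the same weight $\Psi$. So Lemma~\ref{lem-exp} applies with $n=2q-1$ and $\eta_*=\eta_1$. We have $\Gamma_0,\Gamma\prec1$ by Lemma~\ref{lem-size}, and our choice of $\eta_1$ gives
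\[
\frac{\hPsi(T)}{\sqrt N\eta_*}\lesssim\frac1{\sqrt{N\eta_1}}\le1.
\]
Moreover, $|\langle G_1\rangle-m_1|\le\frac12$ outside an event of probability $\cO(N^{-D})$ for every $D$, and $|Z|\le2N$ always. Hence
\[
\|Z\|_{2q}^{2q}\le\tfrac12\|Z\|_{2q}^{2q}+C_{q,\eps}N^\eps(1+\|Z\|_{2q})^{2q-1},
\]
which gives $Z\prec1$ and completes the induction.

For the second bound in~\eqref{eq-conc}, let $\Sigma$ be a diagonal matrix of independent uniform signs, independent of $W$. Then
\[
\sum_x\big|(T-M[T])_{xx}\big|^2=\E_\Sigma\big|\Tr\big((T-M[T])\Sigma\big)\big|^2=\E_\Sigma\big|Z[T\Sigma]\big|^2.
\]
For each fixed $\Sigma$, the chain $T\Sigma$ has weight $\Psi(T)$. The first bound and Minkowski's inequality finish the proof.\qed

\subsection{Proof of Lemma~\ref{lem-cov} and Theorem~\ref{thm-res} (CLT for Resolvents)}

Let $T,S_1,\dots,S_n$ be admissible with $\Psi(S_l)=1$. Let $\eta_*$ and $d_*\lesssim1$ be lower bounds for $|\Im z|$ and $d(z)$ on their spectral parameters. Put $\Phi=\prod_lX[S_l]$ and $\Phi_l=\prod_{i\neq l}X[S_i]$.

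\medskip
\underline{Step 1: The approximate recursion.} We claim that
\begin{equation}\label{eq-approx}
\E\big[X[T]\Phi\big]=m_1\Big(\E\big[X[\cR T]\Phi\big]+\sum_{l=1}^n\fs(T,S_l)\,\E\Phi_l\Big)+\cO_\prec(\mathsf e),\qquad \mathsf e:=\frac{\sqrt{\eta_1}\,\Psi(T)}{\sqrt N\eta_*}.
\end{equation}
Note that both $\Psi(T)/(N\eta_*)$ and $\hPsi(T)/(\sqrt N\eta_*)$ are $\cO(\mathsf e)$. Proposition~\ref{prop-conc} gives $X[S_l]\prec1$ and
\[
Q[T]\prec\frac{\Psi(T)}{N\eta_*},\qquad \langle TS_l^{(i)}\rangle-\m[TS_l^{(i)}]\prec\frac{\Psi(T)}{N\eta_*}.
\]
For a chain $C$ with $\eta(C)\geq\eta_*$, it also gives $N^{-1}\sum_x|(C-M[C])_{xx}|\prec\hPsi(C)/(\sqrt N\eta_*)$. By Lemma~\ref{lem-size}, any two such chains satisfy
\[
\langle C\odot C'\rangle-\langle M[C]\odot M[C']\rangle\prec\frac{\hPsi(C)\hPsi(C')}{\sqrt N\eta_*},
\]
and both terms on the left are $\cO_\prec(\hPsi(C)\hPsi(C'))$. Therefore
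\[
\Gamma(T,S_l)-\fs(T,S_l)\prec\mathsf e,\qquad \Gamma_0(T)-\E\Gamma_0(T)\prec\mathsf e.
\]
Now apply Lemma~\ref{lem-exp} once with $\Phi$ and once with $n=0$. The $\Gamma_0$ terms cancel up to $\cO_\prec(\mathsf e)$, and we obtain
\[
\E\big[(U[T]-\E U[T])\Phi\big]=-\sum_l\fs(T,S_l)\,\E\Phi_l+\cO_\prec(\mathsf e).
\]
Centering~\eqref{eq-loop}, multiplying by $\Phi$, and taking expectations proves~\eqref{eq-approx}.

\medskip
\underline{Step 2: The meta argument.} Fix $N$ and two chains $T,S$ with arbitrary non-real spectral parameters. Replace $W$ by an $NJ\times NJ$ Wigner matrix with the same $\chi_d,\chi_{od}$, and each $A_j$ by $A_j\otimes\Id_J$. This does not change $\Psi$, $\m[\cdot]$, $\fs$, or $\m[\cdot|\cdot]$. Let $c_J(T,S)$ be the value of $\E[X[T]X[S]]$ in this model. By~\eqref{eq-approx} with $n=1$, the function $c_J$ solves~\eqref{eq-rec}, and hence~\eqref{eq-rec2}, up to an error that vanishes as $J\to\infty$. Induction on the length of $T$ gives
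\begin{equation}\label{eq-meta}
\lim_{J\to\infty}c_J(T,S)=\m[T|S],
\end{equation}
locally uniformly in the spectral parameters. Each $c_J$ is symmetric and tracial in both arguments, so the limit is too.

\medskip
\underline{Step 3: Solving the recursion.} By Step 2, the function
\[
\Lambda(T):=\E\big[X[T]\Phi\big]-\sum_{l=1}^n\m[T|S_l]\,\E\Phi_l
\]
is tracial. Subtracting~\eqref{eq-rec} from~\eqref{eq-approx} gives
\begin{equation}\label{eq-Lambda}
\Lambda(T)=m_1\Lambda(\cR T)+\cO_\prec(\mathsf e).
\end{equation}
We claim that, with $\theta=1/(\sqrt{Nd_*}\,\eta_*)$,
\begin{equation}\label{eq-Lambdabound}
\Lambda(T)\prec\theta\sqrt{\eta(T)}\,\Psi(T)
\end{equation}
for all admissible $T$ whose spectral parameters satisfy $|\Im z|\gtrsim\eta_*$ and $d(z)\gtrsim d_*$. For a single resolvent, $\cR T=m_1T$, and the claim follows from~\eqref{eq-Lambda} because $|1-m_1^2|\gtrsim\sqrt{d_*}$. For any other chain, rotate it so that $\eta_1=\eta(T)$. Then~\eqref{eq-Lambda} and Lemma~\ref{lem-red} with $b=\frac12$ prove the claim by induction on the length. In particular, if $\eta(T)=\eta_*$, then
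\begin{equation}\label{eq-Wick}
\E\big[X[T]\Phi\big]=\sum_{l=1}^n\m[T|S_l]\,\E\Phi_l+\cO_\prec\Big(\frac{\Psi(T)}{\sqrt{N\eta_*d_*}}\Big).
\end{equation}

\medskip
\underline{Step 4: Conclusion.} To prove~\eqref{eq-covbound}, we may assume by symmetry that $\eta(T)=\eta_*$. Use the model of Step 2 with $J=\lceil\eta_*^{-2}\rceil$. All spectral parameters are admissible in dimension $NJ$, with $\zeta=\frac12$, and $NJ\eta_*d_*\geq1$ by~\eqref{eq-m}. So~\eqref{eq-Wick} with $n=1$ and Proposition~\ref{prop-conc} give $|\m[T|S]|\le C_\eps(NJ)^\eps\Psi(T)\Psi(S)$. This proves Lemma~\ref{lem-cov}.

Theorem~\ref{thm-res} is trivial for zero or one factors. For more factors, apply~\eqref{eq-Wick} with $T$ a chain on which $\eta_*$ is attained. Then use the induction hypothesis for each $\E\Phi_l$, and~\eqref{eq-covbound} for its coefficient.\qed

\subsection{Proof of Theorem~\ref{thm-main} (Multi-Point Functional CLT)}

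Number all test functions in $\alpha_1,\dots,\alpha_n$ consecutively, write $z=x+\ri\eta$, and set
\[
\sigma_j=N^{-\gamma_j},\qquad \delta=N^{-(1-\gamma)/2},\qquad \eta_0=N^{-1+(1-\gamma)/4}.
\]
Fix an even cutoff $\chi$ that equals one on $[-1,1]$ and is supported in $[-2,2]$. We extend $f_j$ with $p=2$ and the cutoff $\chi(\eta/\sigma_j)$. Then
\[
\varphi_j(z):=\frac1\pi\partial_{\bar z}(f_j)_\C(z)=\frac{\ri}{2\pi}\Big(\eta f_j''(x)\chi(\eta/\sigma_j)+\frac{f_j(x)+\ri\eta f_j'(x)}{\sigma_j}\chi'(\eta/\sigma_j)\Big).
\]
Let $\dx\mu_j=|\varphi_j(z)|\,|\eta|^{-1}\dx^2z$. Since $\|f_j^{(r)}\|_{L^1}\lesssim\sigma_j^{1-r}$ for $r\le2$,
\begin{equation}\label{eq-mu}
\text{the $\eta$-marginal of $\mu_j$ has a density bounded by }C\sigma_j^{-1}\mathbf 1(|\eta|\le2\sigma_j).
\end{equation}
In particular, $\mu_j(\C)\lesssim1$. For a chain $T$ belonging to one of the multi-indices, $\Psi(T)\prod_j|\varphi_j(z_j)|\dx^2z_j$ is bounded by a constant times $\prod_j\dx\mu_j(z_j)$.

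\medskip
\underline{Step 1: The covariance.} By~\eqref{eq-covbound} and~\eqref{eq-mu}, the integral~\eqref{eq-cov} converges absolutely and $\cC(\alpha,\beta)\prec1$. Let $\cC_t$ be the same integral restricted to $|\Im z_j|\geq t$ for all $j$. The same two bounds give
\begin{equation}\label{eq-tail}
\cC(\alpha,\beta)-\cC_{\eta_0}(\alpha,\beta)\prec\eta_0N^\gamma\le\delta.
\end{equation}

Now fix $N$. Any other extension satisfies $\int|\partial_{\bar z}f_\C|\dx x=\cO(|\eta|)$, so the integral again converges absolutely. The difference $F$ of two extensions of $f_j$ satisfies $\int|F(x\pm\ri t)|\dx x=\cO(t^2)$. As a function of $z_j$, the integrand $\m[\cdot|\cdot]$ is holomorphic off the real line and of size $\cO(|\Im z_j|^{-1-\eps})$. By Stokes' theorem, its integral against $\partial_{\bar z}F$ over $|\Im z_j|\geq t$ is $\cO(t^{1-\eps})$. Changing one extension at a time and letting $t\to0$ shows that $\cC$ does not depend on the extensions.

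By~\eqref{eq-meta}, $\cC_t(\alpha,\beta)$ is the limit as $J\to\infty$ of $\E[\xi_{t,J}(\alpha)\xi_{t,J}(\beta)]$. Here $\xi_{t,J}(\alpha)$ is the integral of $X[T]\prod_j\varphi_j(z_j)$ over $|\Im z_j|\geq t$ in the $NJ$-dimensional model. These variables are centered, and $\overline{\xi_{t,J}(\alpha)}=\xi_{t,J}(\alpha^*)$ because $\varphi_j(\bar z)=\overline{\varphi_j(z)}$. A pointwise limit of covariance kernels is a covariance kernel, so the Gaussian process $\xi$ exists.

\medskip
\underline{Step 2: Removing small imaginary parts.} Let $f_j^0(\lambda)=\int_{|\eta|\geq\eta_0}\varphi_j(z)(\lambda-z)^{-1}\dx^2z$. Both $|f_j|$ and $|f_j^0|$ are at most $\mu_j(\C)\lesssim1$. Since $\eta_0\le\sigma_j$, combining the contributions of $z$ and $\bar z$ in~\eqref{eq-HS} gives
\[
|f_j-f_j^0|(\lambda)=\frac1\pi\Big|\int_\R\int_0^{\eta_0}\frac{\eta^2f_j''(x)}{(\lambda-x)^2+\eta^2}\,\dx\eta\,\dx x\Big|\le\frac{\eta_0^2}\pi\int_\R|f_j''(x)|\,\Im\frac1{\lambda-x-\ri\eta_0}\,\dx x.
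\]
By Theorem~\ref{thm-LL}, the trace norm of $(f_j-f_j^0)(W)$ is $\cO_\prec(N\eta_0^2/\sigma_j)=\cO_\prec(\delta)$. Replacing the functions one at a time, we obtain
\begin{equation}\label{eq-Y}
NY_\alpha=\int_{\min_j|\Im z_j|\geq\eta_0}X[G_1A_1\dots G_kA_k]\prod_{j=1}^k\varphi_j(z_j)\,\dx^2z_j+\cO_\prec(\delta).
\end{equation}
The integral is $\cO_\prec(1)$ by Proposition~\ref{prop-conc} and~\eqref{eq-mu}.

\medskip
\underline{Step 3: The moments.} Multiply~\eqref{eq-Y} over $\alpha_1,\dots,\alpha_n$, take expectations, and apply Theorem~\ref{thm-res} under the integral. The main term is $\sum_P\prod_{\{i,j\}\in P}\cC_{\eta_0}(\alpha_i,\alpha_j)$. By~\eqref{eq-tail} and Wick's theorem, it equals $\E\prod_i\xi(\alpha_i)+\cO_\prec(\delta)$.

For the error term, we use $(\eta_*d_*)^{-1/2}\le\sum_{i,j}|\Im z_i|^{-1/2}d(z_j)^{-1/2}$ and
\[
\int_{|\eta|\geq\eta_0}|\eta|^{-b}\,d(z)^{-b'}\,\dx\mu_j\prec\sigma_j^{-b},\qquad b,b'\in\{0,\tfrac12\}.
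\]
This bound follows from~\eqref{eq-mu}. If $\gamma_j>0$, then $d(z)\gtrsim1$ on the support of $\mu_j$ for large $N$, because $|E_j|<2$. If $\gamma_j=0$, we use $d(z)\geq2|\eta|$ and lose at most a logarithm. The integrated error is therefore $\cO_\prec(N^{-1/2}\max_j\sigma_j^{-1/2})=\cO_\prec(\delta)$, which proves~\eqref{eq-main}.\qed

\end{document}
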